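\documentclass[journal,compsoc,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\dspr}{d_{\mathrm{SPR}}}
\newcommand{\drep}{d_{\mathrm{R}}}
\newcommand{\snd}[1]{{!}#1}
\newcommand{\rcv}[1]{{?}#1}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\ack}{\mathsf{ack}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sQ}{\mathsf{Q}}

\begin{document}

\title{No Agreement Forest and No Cluster Reduction for the Unrooted Subtree Prune-and-Regraft Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEtitleabstractindextext{%
\begin{abstract}
The rooted subtree prune-and-regraft (SPR) distance, the tree bisection and reconnection distance and the hybridization number are computed with two tools: maximum agreement forests and cluster reduction. Neither tool is available for the SPR distance between unrooted trees. Whidden and Matsen gave evidence that this is unavoidable, but no proof has been known.

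We prove three such results. First, the unrooted SPR distance is NP-hard to compute even when common edges cut the two trees into blocks of constant size. The other three distances take linear time on these inputs. Second, any exact cluster reduction must pass a linear number of bits across a single common edge. Third, no optimization over forests, or over any other decoration of the trees that is definable in monadic second-order logic, gives the unrooted SPR distance, even up to a factor $1+o(1)$. The second and third results need no complexity assumption. We also confirm the suspicion of Whidden and Matsen that recovering the moves from their agreement forest is NP-hard, and we show that their replug distance does not add over clusters.
\end{abstract}

\begin{IEEEkeywords}
phylogenetics, subtree prune-and-regraft distance, agreement forest, cluster reduction, NP-hardness, monadic second-order logic.
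\end{IEEEkeywords}}

\maketitle

\section{Introduction}

Phylogenetic trees inferred from different genes, or by different methods, often disagree, and biologists need to measure by how much. The subtree prune-and-regraft (SPR) distance counts the subtrees that must be cut off and reattached to turn one tree into the other. It is used to detect lateral gene transfer~\cite{BH}, to build supertrees~\cite{WZB} and to study how Markov chains explore tree space~\cite{WM15}. Most inference software produces unrooted trees, so the unrooted distance is often the relevant one.

Three related distances are NP-hard to compute but manageable in practice: the rooted SPR distance, the tree bisection and reconnection (TBR) distance and the hybridization number. There are two reasons for this. First, each is the size of an optimal \emph{agreement forest} of a suitable kind, minus one~\cite{BS,AS,BGMS}. This replaces a search over sequences of moves by a search for one static object, and it underlies the fast fixed-parameter algorithms~\cite{WBZ}. Kelk et al.~\cite{KISW} showed how to express agreement forests in monadic second-order logic. Second, each distance has a \emph{cluster reduction}, which solves the two sides of a common edge separately~\cite{BSS,LS,BSTW}. Bordewich et al.~\cite{BSTW} deduced that all three are fixed-parameter tractable in the \emph{level}, which measures only the largest region of disagreement.

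The unrooted SPR distance has resisted both ideas. Hein et al.~\cite{HJWZ} proposed agreement forests for it in 1996, but Allen and Steel~\cite{AS} showed that those forests measure the TBR distance instead. Hickey et al.~\cite{HDRB} proved NP-hardness and gave an example in which optimal SPR paths break a common cluster. Bonet and St.~John~\cite{BJ} proved fixed-parameter tractability in the distance. Whidden and Matsen~\cite{WM} listed four properties of optimal SPR paths that make an agreement forest formulation unlikely. They also introduced a lower bound, the \emph{replug distance}, and used it to compute SPR distances up to 14. Their examples leave open whether a more elaborate forest, or a cluster reduction with correction terms, could work; see also Klawitter~\cite{Kla}.

In this paper we show that the obstacle lies in the distance itself. Our contributions are as follows.
\begin{enumerate}
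\item We prove that the unrooted SPR distance is NP-hard to compute even when common edges cut the trees into blocks of at most 1300 leaves (Theorem~\ref{thm:np}). It is therefore NP-hard at constant level.
\item We prove that the move recovery problem of~\cite{WM} is NP-hard, as was suspected there (Corollary~\ref{cor:recover}).
\item We prove that an exact cluster reduction needs summaries of $\Omega(n)$ bits on trees with $n$ leaves (Theorem~\ref{thm:cluster}). We also disprove the additive form of the conjecture in~\cite{WM} that the replug distance has a cluster reduction (Proposition~\ref{prop:replug}).
\item We define a broad class of agreement formulations that contains the ones above. We prove that each member differs from the unrooted SPR distance by a constant fraction on arbitrarily distant trees (Theorem~\ref{thm:mso}).
\end{enumerate}

The main idea is that clusters can communicate. An edge that must move at both ends may rest, between its two moves, with one end in a distant cluster. We build clusters that can finish on time only by lending such edges to each other and then moving in lockstep. The language of sockets and connections is adapted from~\cite{WM,WM16}. That a sequence of moves can be hard to find in a narrow structure is familiar from other reconfiguration problems~\cite{Wro}.

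Longer proofs are collected in the appendix.

\section{Preliminaries}

An \emph{$X$-tree} is an unrooted tree whose internal nodes have degree three and whose leaves are bijectively labeled by $X$. We write $n=|X|$. For $Y\subseteq X$, the smallest subtree of $T$ containing $Y$ is $T(Y)$. It keeps its nodes of degree two, and suppressing them gives $T|Y$. A \emph{cherry} is a pair of leaves with a common neighbor.

A \emph{replug move} chooses an edge $uv$ with $v$ internal, subdivides another edge with a new node $w$, replaces $uv$ by $uw$, and suppresses $v$. We say that it \emph{deletes} $v$ and \emph{creates} $w$. All other nodes keep their identity. It is an \emph{SPR move} if it takes a tree to a tree. An SPR move that subdivides an edge at $v$ changes nothing, and we exclude it. The reverse of an SPR move is an SPR move that deletes $w$ and creates $v$.

The distances $\dspr(T_1,T_2)$ and $\drep(T_1,T_2)$ are the least numbers of SPR moves and of replug moves that take $T_1$ to $T_2$. For $\drep$ the intermediate graphs need not be trees. Both distances are symmetric, and $\drep\le\dspr\le n$. An \emph{agreement forest} is a forest obtained from each of $T_1$ and $T_2$ by deleting edges and suppressing unlabeled nodes of degree less than three. The agreement forest \emph{underlying} an SPR path is obtained by deleting the edges that the path moves.

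A \emph{common edge} is a pair of edges, one from each tree, that split $X$ in the same way. We call $(T_1,T_2)$ \emph{$c$-local} if $X$ has a partition $X_1,\dots,X_m$ into sets of size at most $c$ such that $X_1\cup\dots\cup X_i$ is one side of a common edge for each $i<m$. The \emph{display graph} is formed by identifying equally labeled leaves of $T_1$ and $T_2$~\cite{BL}. A $c$-local pair has level $O(c)$, and its display graph has pathwidth $O(c)$.

Our lower bounds begin with a direct consequence of the definition of a move.

\begin{obs}\label{obs:persist}
Given pairwise node-disjoint subtrees of a graph, a replug move deletes a node from at most one of them. Each of the others survives, either unchanged or with one edge subdivided, and the survivors remain disjoint.
\end{obs}

\begin{lemma}\label{lem:paths}
Suppose that $T_1$ contains $k$ node-disjoint paths of length at least three, each joining two leaves that form a cherry of $T_2$. Then $\drep(T_1,T_2)\ge k$.
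\end{lemma}

Indeed, each path must lose a node at some time, and a move can be the first to delete a node from at most one of them.

\section{Trees from wirings}

In this section we replace SPR paths by a simpler problem on spanning trees. We use the word \emph{vertex} for that problem and keep \emph{node} for phylogenetic trees.

\subsection{Wirings and schedules}

A \emph{wiring} has a finite set $V$ of at least two vertices, and three kinds of edges:
\begin{enumerate}
\item \emph{Fixed edges} never move.
\item A \emph{switch} $(p;q\to r)$ starts as $pq$ and ends as $pr$.
\item \emph{Free edges} are specified by a list of \emph{old edges} and an equally long list of \emph{new edges}. Each free edge starts as an old edge and ends as a new one, but the wiring does not say which.
\end{enumerate}
The initial and final graphs must be trees on $V$. Loops and parallel edges count as cycles.

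A \emph{schedule} chooses a bijection from the old edges to the new edges. For each free edge it chooses a \emph{transit edge}, which joins one end of its old edge to one end of its new edge. It then orders the \emph{steps}: one for each switch, and two for each free edge, first from old to transit and later from transit to new. After every step the graph must be a tree on $V$. The number of steps is
\[
K=\#\{\text{switches}\}+2\,\#\{\text{free edges}\}.
\]

\subsection{The two trees of a wiring}

We first place \emph{sockets} at the vertices. Each end of a fixed edge gets a \emph{fixed} socket. A switch $(p;q\to r)$ gets a fixed socket at $p$, an \emph{old} socket at $q$ and a \emph{new} socket at $r$. Each end of an old edge gets an old socket, and each end of a new edge gets a new socket. There are $K$ old sockets and $K$ new sockets.

For each vertex, take any binary tree with one leaf for each of its sockets and one extra labeled leaf. Replace the leaf of each socket $s$ by the rooted tree $((s_1,s_2),s_3)$ on three new labels. The result is the \emph{piece} of the vertex. To \emph{plug} an edge into $s$, subdivide the pendant edge of $s_1$ and attach the edge to the new node. A \emph{connection} is an edge plugged into two sockets.

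The tree $T_1$ consists of the pieces and one connection for each edge of the initial graph, plugged into the two sockets of that edge. The tree $T_2$ is built from the final graph in the same way. The \emph{span} of a socket $s$ in a tree $t$ is $t(\{s_1,s_2,s_3\})$. In each of $T_1$ and $T_2$ the spans are pairwise disjoint. An occupied socket spans six nodes and a vacant socket spans five.

An SPR path is not obliged to respect the pieces. The next lemma shows that a path of length close to $K$ respects most sockets.

\begin{lemma}\label{lem:clean}
Consider an optimal SPR path from $T_1$ to $T_2$, of length $K+e$. Call a fixed or new socket \emph{clean} if no move deletes a node of its current span. Call an old socket \emph{clean} if no move of the reversed path does so. Then $e\ge0$, and the following hold.
\begin{enumerate}
\item At most $e$ of the fixed and new sockets, and at most $e$ of the old sockets, are not clean.
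\item The span of a clean fixed socket never changes.
\item The span of a clean new socket is changed by exactly one move, which plugs the moved edge into it. The span of a clean old socket is changed by exactly one move, which unplugs the moved edge from it.
\item No move plugs into two clean new sockets or unplugs from two clean old sockets.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:wiring}
The trees of a wiring satisfy $\drep(T_1,T_2)=K$. They satisfy $\dspr(T_1,T_2)=K$ if and only if the wiring has a schedule. In that case every move of an optimal SPR path takes one end of a connection from an old socket to a new socket.
\end{theorem}

\subsection{Forcing an order}

It is convenient to allow a wiring to contain \emph{processes}. A process is a set of edges with a list of steps, which a schedule must perform in the given order. Each step replaces a current edge $pq$ of the process by an edge $pr$, and $p$ is its \emph{pivot}. We impose two conditions. The edges of the process must always form a forest. The edge removed by a step must share at least one end with the edge inserted by the previous step. We call a step a \emph{handover} if these two edges are different.

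\begin{lemma}\label{lem:process}
A process with $\ell$ steps and $\ell'$ handovers can be replaced by fixed edges and switches without changing whether the wiring has a schedule. The replacement uses at most $2(\ell+5\ell')$ switches. It involves only vertices of the process and at most $2(\ell+5\ell')+\ell'$ new vertices.
\end{lemma}

The trees of a wiring with processes, and its number $K$, are those obtained after this replacement.

\section{Clusters that exchange messages}
\label{sec:messages}

We now show that a row of small clusters can run communicating programs.

An \emph{instruction} is a \emph{sender} $\snd\tau$ or a \emph{receiver} $\rcv\tau$, where the \emph{type} $\tau$ is an integer with $\tau\ge2$. A \emph{program} is a nonempty sequence of instructions in which senders and receivers alternate. A \emph{system} is a sequence of programs $P_1,\dots,P_m$ with equally many senders and receivers in total, in which exactly one program begins with a sender.

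A \emph{run} executes all the instructions, one pair at a time. Each pair consists of a sender and a receiver of the same type, which must be the first unexecuted instructions of two different programs. Type 2 has a direction: a receiver of type 2 in $P_i$ may be paired only with a sender in some $P_j$ with $j<i$.

The wiring of a system has one \emph{block} for each program. Block $i$ has vertices $x_i$ and $y_i$, and two more vertices $u_h$ and $v_h$ for each instruction $h$ of $P_i$. For $i<m$, a fixed edge $x_iy_{i+1}$ joins consecutive blocks. Each instruction $h$ of $P_i$ contributes the old edge $x_iu_h$ and the new edge $x_iv_h$.

Block $i$ also has one process, which starts with the edge $x_iy_i$ and all the edges $x_iv_h$. It works through the instructions of $P_i$ in order. While it works on $h$, its edges on $\{x_i,y_i,u_h,v_h\}$ are in one of four states:
\[
\begin{array}{ll}
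\sL=\{x_iy_i,\ x_iv_h\}, & \sM=\{x_iy_i,\ u_hv_h\},\\[2pt]
\sR=\{x_iy_i,\ x_iu_h\}, & \sQ=\{x_iu_h,\ x_iv_h\}.
\end{array}
\]
The sequence of states depends on the instruction:
\[
\begin{array}{lll}
\snd\tau: & (\sL\,\sM\,\sR)^{\tau}, & 3\tau-1\text{ steps};\\[2pt]
\rcv\tau\ (\tau\ge3): & \sL\,\sR\,(\sM\,\sL\,\sR)^{\tau-1}, & 3\tau-2\text{ steps};\\[2pt]
\rcv2: & \sL\,\sR\,\sQ\,\sL\,\sR, & 4\text{ steps}.
\end{array}
\]
We regard an instruction as being in state $\sL$ before it starts and in state $\sR$ after it ends.

Each change of state moves one end of one edge. Handovers occur only between instructions and at the last three steps of $\rcv2$, and there both edges contain $x_i$. So this is a valid process. The initial and final graphs both consist of the \emph{backbone} path $y_1x_1y_2x_2\cdots y_mx_m$, with each $u_h$ and $v_h$ pendant at the vertex $x_i$ of its block.

Informally, a receiver cannot finish alone. It must exchange free edges with a sender. The two transit edges and the backbone then act as the corners of a triangle, around which the two processes chase each other. Neither can overtake, so they make equally many laps and their types agree. State $\sQ$ cuts the backbone, which is possible only if the sender lies on the correct side.

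\begin{theorem}\label{thm:run}
The wiring of a system has a schedule if and only if the system has a run.
\end{theorem}

\section{Hardness for trees that differ only locally}

A word $w$ is a \emph{shuffle} of $w_1,\dots,w_q$ if its positions can be partitioned into $q$ subsequences that spell these words. Recognizing shuffles is NP-complete~\cite{Man,WH}. We include the short reduction that we need in the proof of Theorem~\ref{thm:np}.

Name the types $2,3,4,5$ as $\nxt,\ack,a,b$. Let $w,w_1,\dots,w_q$ be nonempty words over $\{a,b\}$. The system $S(w;w_1,\dots,w_q)$ begins with the \emph{text programs}, in this order:
\begin{itemize}
\item the program $(\snd\nxt)$;
\item for each letter $\sigma$ of $w$, from left to right, the program $(\rcv\nxt,\snd\sigma,\rcv\ack,\snd\nxt)$;
\item the program $(\rcv\nxt)$.
\end{itemize}
It continues with the \emph{pattern programs} of $w_1,\dots,w_q$ in turn. For a word $\sigma_1\cdots\sigma_k$ these are:
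\begin{itemize}
\item the program $(\rcv{\sigma_1},\snd\nxt)$;
\item for $j=2,\dots,k$, the program $(\rcv\nxt,\snd\ack,\rcv{\sigma_j},\snd\nxt)$;
\item the program $(\rcv\nxt,\snd\ack)$.
\end{itemize}
This is a system, and only nine different programs can occur in it.

\begin{lemma}\label{lem:shuffle}
The system $S(w;w_1,\dots,w_q)$ has a run if and only if $w$ is a shuffle of $w_1,\dots,w_q$. The trees of its wiring are $1300$-local.
\end{lemma}

\begin{theorem}\label{thm:np}
Deciding whether $\dspr(T_1,T_2)\le K$ is NP-complete for $1300$-local pairs of trees. This holds even if $K=\drep(T_1,T_2)$ and an optimal replug path is given.
\end{theorem}

The TBR distance of such a pair can be computed in linear time. So can the rooted SPR distance and the hybridization number, after rooting both trees at the same leaf~\cite{BSTW}. Thus, unless $\mathrm{P}=\mathrm{NP}$, the unrooted SPR distance differs from all three: it is not fixed-parameter tractable in the level or in the treewidth of the display graph.

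Whidden and Matsen~\cite{WM} call the task of finding the moves from their underlying forest the \emph{AF-move-recovery problem}. It is easy for the rooted SPR and TBR distances.

\begin{corollary}\label{cor:recover}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds an optimal SPR path when given two trees and the agreement forest underlying such a path. This holds even for $1300$-local pairs.
\end{corollary}

\section{No cluster reduction}

Deleting a common edge from both trees leaves two \emph{sides}, each a pair of rooted trees. The known cluster reductions compute the distance from the distances of the two sides and a constant number of extra bits~\cite{BSS,LS,BSTW}. We allow much more.

A \emph{summary scheme} assigns to each side a set of bit strings, called its \emph{summaries}. It must have a function $G$, with values in $\mathbb{R}\cup\{\infty\}$, such that
\begin{equation}\label{eq:scheme}
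\dspr(T_1,T_2)=\min_{\sigma,\sigma'}\ G\bigl(\sigma,\sigma',\drep(T_1,T_2)\bigr),
\end{equation}
where $\sigma$ and $\sigma'$ range over the summaries of the two sides of any common edge. Neither the summaries nor $G$ need be computable.

\begin{theorem}\label{thm:cluster}
Every summary scheme uses summaries of $\Omega(n)$ bits for infinitely many $n$, even if \eqref{eq:scheme} is required only for $1300$-local pairs.
\end{theorem}

The proof is a fooling set argument from communication complexity~\cite{KN}. One side encodes a word $w$ and the other a word $w'$, and the SPR distance meets the replug bound exactly when $w=w'$.

Whidden and Matsen~\cite{WM} conjectured that trees are at least clusterable for the replug distance. In the usual sense, that the distances of the two sides add up to within a bounded correction, this is false.

\begin{proposition}\label{prop:replug}
For every $h\ge1$ there are trees $T_1,T_2$ with a common edge that splits the leaves into $A$ and $B$, such that $\drep(T_1,T_2)\le\dspr(T_1,T_2)\le3h$, while
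\[
\drep(T_1|Y,\,T_2|Y)\ge2h
\]
both for $Y=A\cup\{\rho\}$ with $\rho\in B$ and for $Y=B\cup\{\rho\}$ with $\rho\in A$.
\end{proposition}

\section{No agreement forest formulation}

To prove that no formulation exists we must say what one is. The classical formulations select some edges of the two trees, test a structural condition, and count the selected edges. We keep this outline and allow any condition in monadic second-order (MSO) logic, in the spirit of~\cite{ALS,KISW}. An MSO formula may quantify over nodes, edges, and sets of nodes or edges of the display graph. It may test incidence and test which tree a node or edge belongs to.

An \emph{agreement formulation} consists of an MSO formula $\varphi(Z_1,\dots,Z_r)$ and an arbitrary function $g\colon\mathbb{N}^{r+1}\to\mathbb{R}\cup\{\infty\}$. Its value on a pair of trees is
\[
f(T_1,T_2)=\min\ g\bigl(|Z_1|,\dots,|Z_r|,\drep(T_1,T_2)\bigr).
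\]
The minimum is over all \emph{decorations} $Z_1,\dots,Z_r$ by sets of nodes or edges that satisfy $\varphi$, and it is $\infty$ if there are none.

Kelk et al.~\cite{KISW} give formulas for rooted and unrooted agreement forests. The acyclicity required for the hybridization number is also an MSO condition: no nonempty set of components has each member below another member in one of the trees. One may further mark fixed endpoints, color components with finitely many colors, and charge for any definable obstruction. The last argument of $g$ admits the replug distance, with or without such correction terms.

\begin{theorem}\label{thm:mso}
Let $f$ be an agreement formulation.
\begin{enumerate}
\item There is a $1300$-local pair of trees on which $f\ne\dspr$.
\item There is a constant $\delta>0$, depending on $f$, such that $|f-\dspr|\ge\delta\,\dspr$ on pairs of trees with arbitrarily large SPR distance.
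\end{enumerate}
\end{theorem}

Part 1 follows from Theorem~\ref{thm:cluster}. For part 2 we must show that many separate obstructions cannot all be removed by a few extra moves.

\begin{lemma}\label{lem:robust}
Let a wiring without free edges consist of vertex-disjoint wirings, called \emph{branches}, and a \emph{hub} vertex joined to each branch by one fixed edge. If $b$ branches have no schedule, then $\dspr(T_1,T_2)\ge K+b/14$.
\end{lemma}

\section{Conclusions}

We have shown that the two main tools for comparing phylogenies do not extend to the unrooted SPR distance. In our hard instances the forest is known, the replug distance is known, and every region of disagreement has constant size. What remains is to pair up the edges that move twice and to order the moves, and this is already NP-hard. Exact methods such as the search of Whidden and Matsen~\cite{WM} may use forests as lower bounds, but in general they cannot avoid this scheduling problem.

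Theorem~\ref{thm:mso} concerns the formal class of formulations defined above. Theorems~\ref{thm:np} and~\ref{thm:cluster} do not depend on that definition. All three are worst-case statements, and they are compatible with the small gap between the SPR and replug distances observed on biological data in~\cite{WM}.

We made no attempt to reduce the constant 1300. It would be interesting to find the least level at which the problem becomes hard, and to find natural conditions on two trees under which their clusters cannot interact.

\appendices

\section{Proofs}

\subsection{Two standard facts}

The first fact follows by rooting the tree outside $U$ and giving each vertex of $U$ the edge to its parent.

\begin{obs}\label{obs:count}
In a tree, every proper subset $U$ of the vertices is incident with at least $|U|$ edges.
\end{obs}

The second is the composition theorem for MSO logic~\cite{Cou,CE}. Suppose that a graph, decorated by sets $Z_1,\dots,Z_r$, is split into two \emph{parts} along $k$ numbered edges. We count these edges and their decorations as belonging to the second part.

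\begin{theorem}\label{thm:compose}
For each MSO formula $\varphi$ and each $k$, decorated parts can be divided into finitely many classes so that the truth of $\varphi$ depends only on the classes of the two parts.
\end{theorem}

\subsection{Wirings}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Say that a move \emph{hits} a socket if it is the first move to delete a node of its span. The spans are disjoint in $T_1$. By Observation~\ref{obs:persist}, the spans of the sockets not yet hit remain disjoint and change only by subdivision. Hence each move hits at most one socket.

The span of an old socket has six nodes in $T_1$ and five in $T_2$, so all $K$ old sockets are hit. Therefore $e\ge0$, and at most $e$ fixed or new sockets are hit.

The span of a clean fixed socket has six nodes in both $T_1$ and $T_2$ and never loses a node, so it never changes. The span of a clean new socket $s$ grows from five nodes to six, so exactly one move subdivides it. Comparing the span in $T_1$ and $T_2$ shows that the subdivided edge is the pendant edge of $s_1$. That move therefore plugs the moved edge into $s$. The spans of clean new sockets stay disjoint, so no move does this for two of them.

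Applying the same argument to the reversed path gives the statements about old sockets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wiring}]
Apply Lemma~\ref{lem:paths} to the paths from $s_1$ to $s_2$ in the $K$ old sockets $s$. This gives $\drep\ge K$. Match old edges to new edges arbitrarily, and move the $K$ connection ends to their new sockets one at a time. This gives $\drep\le K$. A schedule prescribes such moves in an order that always keeps the pieces joined in a tree, so it gives an SPR path of length $K$.

Conversely, take an SPR path of length $K$. By Lemma~\ref{lem:clean} with $e=0$, all sockets are clean. There are $K$ moves, $K$ old sockets and $K$ new sockets. So each move unplugs an edge from one old socket and plugs it into one new socket. By induction, every tree on the path consists of the pieces joined by connections, and these connections form a tree on $V$. Each connection end in an old socket moves exactly once, and no other end moves.

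In any such tree, sockets $s$ and $s'$ are joined by a connection exactly when the neighbors of $s_1$ and $s'_1$ are adjacent. Hence the last tree joins the same pairs of sockets as $T_2$. The connection of a switch keeps its fixed socket, so it must move to the new socket of the same switch. The connection of an old edge moves at both ends and finishes in two new sockets, so it becomes the connection of a new edge. Between its two moves it is a transit edge. The moves therefore form a schedule.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:process}]
We first split the process into processes with a single edge, which we call \emph{walkers}. We then replace the walkers by switches.

\emph{Splitting into walkers.} Make each edge of the process a walker, with the steps that move it. An edge that never moves becomes a fixed edge. Only the order at the handovers is lost.

Consider a handover. A walker $A$ has just arrived at $pq$, and a walker $B$ is about to leave $pr$, where $p,q,r$ are distinct. Add a new vertex $z$ and a new walker with the single step $zr\to zq$, called the \emph{lock}. Give $A$ the extra steps $pq\to zq\to pq$ just after its arrival. Give $B$ the extra steps $pr\to zr\to pr$ just before its departure.

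A schedule has no parallel edges. The lock stays at $zq$ after its step, so both extra steps of $A$ come before that step. The lock is at $zr$ until its step, so both extra steps of $B$ come after it. Thus the original order is enforced, with five extra steps at each handover.

During these five steps, the two walkers and the lock form a tree on $\{p,q,r,z\}$. At all other times $z$ is pendant. So the new graph is a tree exactly when the corresponding original graph is a tree, and schedules translate in both directions. The walkers have $\ell+5\ell'$ steps in total.

\emph{Replacing a walker.} If two consecutive steps have the same pivot, insert an idle step between them. It leaves the edge in place, and its pivot is the other end. This at most doubles the number of steps. The walker now holds the edges $p_0p_1,\ p_1p_2,\ \dots,\ p_{k-1}p_k$ in turn, and step $i$ has pivot $p_i$.

Put $z_1=p_0$ and $z_k=p_k$, and let $z_2,\dots,z_{k-1}$ be new vertices. Replace step $i$ by the switch $(p_i;z_i\to z_{i+1})$. For $1<i<k$, the vertex $z_i$ is touched only by switch $i-1$ after it moves and by switch $i$ before it moves. Since $z_i$ cannot be isolated, the switches move in order.

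When exactly $i-1$ of them have moved, they form the edge $p_{i-1}p_i$, subdivided by $z_i$ if $1<i<k$, and all the other new vertices are pendant. Again the new graph is a tree exactly when the original one is. The stated bounds follow.
\end{proof}

\subsection{Messages}

\begin{proof}[Proof of Theorem~\ref{thm:run}]
Suppose first that there is a schedule. Let $e_g$ be the free edge that starts as the old edge of instruction $g$. Define the permutation $\pi$ by letting $e_g$ end as the new edge of $\pi(g)$. The only free edge that can touch $u_h$ is $e_h$, and the only one that can touch $v_h$ is $e_{\pi^{-1}(h)}$.

\emph{Step 1: the transit edges.} Let $h$ be an instruction in block $i$. Suppose that it is in state $\sR$ at time $t$ and in state $\sL$ at a later time $t'$. Every instruction has such a pair of times, because $\tau\ge2$.

At time $t$ the process holds $x_iu_h$, so $e_h$ has left its old position. No process edge touches $v_h$, so $e_{\pi^{-1}(h)}$ touches $v_h$ and has also left its old position. At time $t'$ the process holds $x_iv_h$, so $e_{\pi^{-1}(h)}$ has not reached its new position. No process edge touches $u_h$, so $e_h$ touches $u_h$ and has not reached its new position either.

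Hence both free edges are in transit throughout $[t,t']$, and they touch $v_h$ and $u_h$ respectively. Applying this to all instructions shows that the transit edge of $e_g$ is $u_gv_{\pi(g)}$. Every state $\sM$ or $\sQ$ of a receiver lies between an $\sR$ and an $\sL$. So we also have:
\begin{quote}
$(*)$ While a receiver $h$ is in state $\sM$ or $\sQ$, both $e_h$ and $e_{\pi^{-1}(h)}$ are in transit.
\end{quote}

\emph{Step 2: instructions come in pairs.} No receiver $h$ has $\pi(h)=h$. Otherwise, by $(*)$, the edge $u_hv_h$ would close a cycle in state $\sM$ or $\sQ$.

Suppose that a cycle of $\pi$ contains two or more receivers. Let $h$ be the first of them to start. Let $g\ne h$ be the receiver preceding $h$ on the cycle, and let $g_1,\dots,g_k$ be the senders between them, where $k\ge0$. Just after the first step of $h$, the receiver $h$ is in state $\sR$ and $g$ is in state $\sL$. Consider the set
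\[
U=\{u_g,\ v_{g_1},u_{g_1},\ \dots,\ v_{g_k},u_{g_k},\ v_h\}.
\]
It has $2k+2$ vertices. It is touched by at most $k+1$ free edges, by one process edge for each $g_j$, and by no process edge of $g$ or $h$. This contradicts Observation~\ref{obs:count}.

So different receivers lie on different cycles, and each of these cycles contains a sender. There are equally many senders and receivers. Hence every cycle of $\pi$ consists of one sender and one receiver, which we call \emph{partners}.

\emph{Step 3: partners move in lockstep.} Let a sender $g$ and a receiver $h$ be partners, and let $\alpha$ and $\beta$ count the steps that they have taken. For $\alpha\equiv0,1,2\pmod3$ the sender is in state $\sL,\sM,\sR$. For $\beta\equiv0,1,2$ the receiver is in state $\sL$, in state $\sR$, and in state $\sM$ or $\sQ$. If $\alpha-\beta\equiv2\pmod3$, one of three cases occurs.
\begin{itemize}
\item $g$ is in $\sL$ and $h$ is in $\sR$. Then only $e_g$ can touch $\{u_g,v_h\}$, contrary to Observation~\ref{obs:count}.
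\item $g$ is in $\sR$ and $h$ is in $\sL$. Then only $e_h$ can touch $\{v_g,u_h\}$, which is equally impossible.
\item $g$ is in $\sM$ and $h$ is in $\sM$ or $\sQ$. By $(*)$, the edges $u_gv_h$ and $u_hv_g$ are present. They close a cycle with the process edges.
\end{itemize}
The difference $\alpha-\beta$ starts at $0$ and changes by one at a time, so it always lies in $\{0,1\}$. At the end it equals $3(\tau_g-\tau_h)+1$, where $\tau_g$ and $\tau_h$ are the types. Hence the types agree. It also follows that $h$ starts after $g$ starts and ends before $g$ ends.

Order the pairs $(g_1,h_1),(g_2,h_2),\dots$ by the time of the receiver's first step. This time lies within the execution of both partners. So the order is consistent with every program, and partners belong to different programs.

\emph{Step 4: direction.} Exactly one sender begins a program. Every other sender directly follows a receiver in its program, and that receiver belongs to an earlier pair. So $g_1$ is the exceptional sender. By induction, $g_{k+1}$ directly follows $h_k$, because $h_1,\dots,h_{k-1}$ are already followed by $g_2,\dots,g_k$. Hence $h_k$ ends before $h_{k+1}$ starts, and at most one receiver is in progress at any time.

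Let $h$ be a receiver of type 2 in block $i$, with its partner $g$ in block $j\ne i$. When $h$ is in state $\sQ$, every backbone edge other than $x_iy_i$ is present. By Step 3, the sender $g$ is in state $\sL$ or $\sR$. By $(*)$, the graph contains the path $x_iu_hv_gx_j$ or the path $x_iv_hu_gx_j$. If $j>i$, this path closes a cycle with the backbone. So $j<i$, and our ordered pairs form a run.

\emph{The converse.} Given a run, we treat its pairs one at a time. Between pairs, the graph will be the backbone with every $u_h$ and $v_h$ pendant in its own block. Consider a sender $g$ in block $j$ paired with a receiver $h$ in block $i$.

First move $e_g$ to $u_gv_h$ and $e_h$ to $u_hv_g$. Each of these steps moves a pendant vertex. Then alternate the steps of $g$ and $h$, beginning and ending with $g$. The states of $(g,h)$ follow the cyclic order
\[
(\sL,\sL),\ (\sM,\sL),\ (\sM,\sR),\ (\sR,\sR),\ (\sR,\sM),\ (\sL,\sM),
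\]
with $\sQ$ in place of the receiver's $\sM$ if the type is 2.

In $(\sL,\sL)$ and $(\sR,\sR)$ the two transit edges hang separately from the backbone. In the other four listed states they form one path that hangs from the backbone. In $(\sR,\sQ)$ and $(\sL,\sQ)$ the edge $x_iy_i$ is missing. One transit edge is then pendant, and the other lies on a path from $x_i$ to $x_j$. This path reconnects the backbone because $j<i$. So the graph is always a tree.

The last state is $(\sR,\sR)$, in which $v_h$ and $v_g$ are pendant. Move $e_g$ to $x_iv_h$ and $e_h$ to $x_jv_g$. This completes the pair.
\end{proof}

\subsection{Hardness}

\begin{proof}[Proof of Lemma~\ref{lem:shuffle}]
Suppose that there is a run. Let $i_1<i_2<\cdots$ be the indices of the programs containing $\snd\nxt$. The programs containing $\rcv\nxt$ have the indices $i_1+1,i_2+1,\dots$. The receiver in program $i_k+1$ must be paired with one of the first $k$ senders. By induction on $k$, it is paired with the sender in program $i_k$.

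It follows that the letter senders of $w$ are executed from left to right, and so are the letter receivers of each $w_j$. The pairing of letter senders with letter receivers is a bijection that preserves letters. It therefore exhibits $w$ as a shuffle of $w_1,\dots,w_q$.

Conversely, fix a shuffle. For each letter of $w$ in turn, execute four pairs:
\begin{enumerate}
\item the $\nxt$ pair that enters its text program;
\item the letter pair with the corresponding pattern program;
\item the $\nxt$ pair that leaves this pattern program;
\item the $\ack$ pair from the following pattern program to the text program.
\end{enumerate}
Finish with the $\nxt$ pair that enters the last text program. This is a run.

For locality, note that the fixed edges $x_iy_{i+1}$ are the only edges between blocks in the initial and final graphs. They give common edges of the two trees. A block has at most four instructions, and its process has at most 30 steps and 6 handovers. By Lemma~\ref{lem:process}, the block has at most 120 switches and $126+10=136$ vertices. It has at most 360 sockets for switches, 16 for old and new edges, and 4 for fixed edges. So it has at most $3\cdot380+136<1300$ leaves.
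\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
The problem is in NP because $\dspr\le n$. We reduce from \textsc{3-Partition}, which is NP-complete with its numbers written in unary~\cite{GJ}. The input consists of integers $n_1,\dots,n_{3m}$ with sum $mB$ and $B/4<n_i<B/2$. The question is whether they can be divided into $m$ groups of sum $B$. Put
\[
w=(a^Bb^B)^m,\qquad w_i=a^{n_i}b^{n_i}.
\]
A division into groups clearly gives a shuffle. Conversely, every prefix of $w_i$ has at least as many $a$'s as $b$'s, with equality only for the empty prefix and the whole word. So in a shuffle, each $w_i$ is either untouched or complete after each factor $a^Bb^B$ of $w$. The words completed within one factor form a group of sum $B$.

The trees of $S(w;w_1,\dots,w_{3m})$ can be built in polynomial time, and so can a replug path of length $K=\drep$ between them. By Lemma~\ref{lem:shuffle} and Theorems~\ref{thm:run} and~\ref{thm:wiring}, they are $1300$-local, and $\dspr\le K$ exactly when the division exists.
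\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:recover}]
For the trees in the preceding proof, let $F$ be the agreement forest formed by the pieces and the connections of the fixed edges. If $\dspr=K$, then $F$ underlies every optimal SPR path, by Theorem~\ref{thm:wiring}. Run the supposed algorithm on $(T_1,T_2,F)$ for its polynomial time bound. Accept if it returns a valid SPR path of length $K$. This decides \textsc{3-Partition}.
\end{proof}

\subsection{Clusters}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Let $\mathcal W$ be the set of words with $m$ letters $a$ and $m$ letters $b$. For $w,w'\in\mathcal W$, consider the trees of $S(w;w')$ and the common edge between the text blocks and the pattern blocks. Use the same pieces for equal programs. Then the first side depends only on $w$ and the second only on $w'$.

All these pairs are $1300$-local. They have the same number $n=\Theta(m)$ of leaves and the same replug distance $K$. By Lemma~\ref{lem:shuffle} and Theorems~\ref{thm:run} and~\ref{thm:wiring}, the SPR distance is $K$ if $w=w'$ and is larger otherwise.

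For each $w$, choose summaries $\sigma_w,\sigma'_w$ of the two sides of $S(w;w)$ with $G(\sigma_w,\sigma'_w,K)=K$. Suppose that $\sigma_w=\sigma_{w'}$ for some $w\ne w'$. Then $\sigma_{w'}$ and $\sigma'_{w'}$ are also summaries of the two sides of $S(w;w')$. By \eqref{eq:scheme}, the SPR distance of that pair is at most $K$, a contradiction. So the $\binom{2m}{m}$ strings $\sigma_w$ are distinct, and one of them has length $\Omega(m)=\Omega(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:replug}]
Take pieces $C,D,P_1,\dots,P_h,Q_1,\dots,Q_h$. Give $C$ one fixed socket and $h$ new sockets. Give $D$ one fixed socket and $h$ old sockets. Give each $P_i$ and each $Q_i$ one old and one new socket. Join the two fixed sockets by a path with inner nodes $z_1,\dots,z_h$, listed from $C$ to $D$.

In $T_1$, join $z_i$ to the old socket of $P_i$, and join the old socket of $Q_i$ to the $i$th old socket of $D$. In $T_2$, join $z_i$ to the new socket of $Q_i$, and join the new socket of $P_i$ to the $i$th new socket of $C$. Let $A$ consist of the leaves of $C$ and the $P_i$, and let $B$ consist of the other leaves. The edge from $z_h$ to $D$ in $T_1$ and the edge from $C$ to $z_1$ in $T_2$ form a common edge that splits $A$ from $B$.

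For each $i$ in turn, make three SPR moves:
\begin{enumerate}
\item move the $D$ end of the edge between $Q_i$ and $D$ to the new socket of $P_i$;
\item move the $P_i$ end of the edge between $z_i$ and $P_i$ to the new socket of $Q_i$;
\item move the $Q_i$ end of the edge between $P_i$ and $Q_i$ to the $i$th new socket of $C$.
\end{enumerate}
This takes $T_1$ to $T_2$ in $3h$ moves.

In the restriction to $B\cup\{\rho\}$, the $2h$ old sockets of $D$ and the $Q_i$ are occupied in $T_1$ and vacant in $T_2$. In the restriction to $A\cup\{\rho\}$, the $2h$ new sockets of $C$ and the $P_i$ are occupied in $T_2$ and vacant in $T_1$. Lemma~\ref{lem:paths} and the symmetry of $\drep$ give both lower bounds.
\end{proof}

\subsection{Formulations}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Take an optimal SPR path, of length $K+e$. There are exactly $K$ switches. Call a move \emph{stray} if it does not plug into a clean new socket. By Lemma~\ref{lem:clean}, at least $K-e$ moves are not stray, so at most $2e$ moves are stray. Also, at most $2e$ switches have a socket that is not clean.

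Consider a switch whose three sockets are clean, and follow its connection. The end node in the fixed socket is never deleted. The end node in the old socket is deleted only by the move $\mu$ that unplugs that socket. Moves that are not stray subdivide only pendant edges, so they do not subdivide the connection.

Suppose that $\mu$ is not stray and that no stray move subdivides the connection, before or after $\mu$. Then $\mu$ moves the connection into a clean new socket, where it stays to the end. Since the last tree is $T_2$, this is the new socket of the same switch. In this case we call $\mu$ \emph{regular}.

A stray move subdivides one edge and unplugs at most one clean old socket. So it spoils this argument for at most two switches. Hence at least $K-2e-4e$ moves are regular, and at most $7e$ are irregular.

In $T_1$, the pieces of each branch form a pendant subtree attached to the piece of the hub. \emph{Discard} a branch when an irregular move first deletes a node or subdivides an edge of its subtree. We claim that every branch not yet discarded still forms a pendant subtree, made of its own pieces and connections, in which some switches have moved.

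This follows by induction along the path. A regular move of one of the branch's own switches takes place inside the subtree and moves that switch. A regular move of another branch deletes the neighbor of a leaf outside the subtree and subdivides the pendant edge of another such leaf, so it does not change the subtree. An irregular move either leaves the subtree unchanged or discards the branch.

These subtrees are disjoint, so an irregular move discards at most two branches. In a branch that is never discarded, every switch has moved by the end, and the order of these moves is a schedule of the branch. Therefore $b\le14e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mso}]
\emph{Part 1.} A common edge splits the display graph into two parts along two edges. Let the summaries of a side be the tuples consisting of the class of a decoration of its part, as in Theorem~\ref{thm:compose}, and the sizes of the $r$ sets within that part. These summaries have $O(\log n)$ bits. The two classes determine whether $\varphi$ holds, and the sizes add. So $f$ has the form of the right-hand side of \eqref{eq:scheme}. By Theorem~\ref{thm:cluster}, it cannot equal $\dspr$ on all $1300$-local pairs.

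\emph{Part 2.} For $i,j\ge1$, define a wiring called the \emph{dial} $D(i,j)$. It has vertices $p_0,p_1,p_2,q_0,q_1,q_2$, with indices taken modulo 3, and the three fixed edges $p_kq_k$. It has two processes, each with one edge. The first makes $3i$ steps and holds $p_\alpha p_{\alpha+1}$ after $\alpha$ steps. The second makes $3j$ steps and holds $q_{\beta-1}q_\beta$ after $\beta$ steps.

The graph is a tree exactly when $\alpha-\beta\not\equiv2\pmod3$. So a schedule keeps $\alpha-\beta$ in $\{0,1\}$, which forces $i=j$. If $i=j$, alternating the two processes gives a schedule. The \emph{right half} of the dial consists of the $q_k$ and the new vertices used to replace the second process. Only the three fixed edges leave it. Thus it corresponds to a part of the display graph that is attached along six edges.

Let $N$ be the number of classes given by Theorem~\ref{thm:compose} for $\varphi$ and $k=6$. A \emph{group} consists of the dials $D(1,1),\dots,D(N+1,N+1)$. Take $M$ groups, and join the vertex $p_0$ of every dial to a common hub by a fixed edge. Let $\mathcal T$ be the pair of trees of this wiring. Running the dials one after another gives a schedule, so $\dspr(\mathcal T)=K$. Both $K$ and $n$ are $\Theta(MN^2)$.

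If $f(\mathcal T)=\infty$ there is nothing to prove. Otherwise, fix a decoration that attains $f(\mathcal T)$. In each group, two of the $N+1$ right halves have the same class. Exchange them together with their decorations, and call the resulting pair of trees $\mathcal T'$.

By Theorem~\ref{thm:compose}, applied to one replacement at a time, the new decoration satisfies $\varphi$. The sizes $|Z_1|,\dots,|Z_r|$ have not changed. The pair $\mathcal T'$ comes from a wiring with the same number $K$ of switches, so $\drep(\mathcal T')=K=\drep(\mathcal T)$. Hence $f(\mathcal T')\le f(\mathcal T)$.

On the other hand, this new wiring has $2M$ dials $D(i,j)$ with $i\ne j$. Lemma~\ref{lem:robust} gives $\dspr(\mathcal T')\ge K+M/7$. Consequently
\[
\bigl(f(\mathcal T)-\dspr(\mathcal T)\bigr)+\bigl(\dspr(\mathcal T')-f(\mathcal T')\bigr)\ge M/7,
\]
and $|f-\dspr|\ge M/14$ on one of the two pairs. Both SPR distances lie between $K$ and $n$, so both are $\Theta(MN^2)$. The claim follows with $\delta=\Omega(1/N^2)$ by letting $M$ grow.
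\end{proof}

\end{document}
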